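\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\E{{\mathcal E}}
\def\N{{\mathcal N}}
\def\G{{\mathcal G}}
\def\RR{{\mathcal R}}
\def\V{{\mathcal V}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\DeclareMathOperator*{\slim}{s-lim}

\title[Wave operators with critically decaying potentials]{Sharp $L^p$-boundedness of wave operators for fourth order Schr\"odinger operators with critically decaying potentials on $\R^3$}
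\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\R^3$ with $V$ real and bounded. If $V$ decays fast enough and $H$ has no positive eigenvalue, the wave operators $W_\pm(H,\Delta^2)$ are known to be bounded on $L^p(\R^3)$ for $1<p<3$, whatever the singularity at zero energy.

We determine what becomes of this result at the scaling critical rate of decay, in terms of $\tau=\limsup_{|x|\to\infty}|x|^4|V(x)|$. If $\tau<1$, then, without any spectral assumption, $W_\pm$ are bounded on $L^p(\R^3)$ for
$$1<p<p_\tau=\frac{6}{\sqrt{5+4\sqrt{1+\tau}}-1}.$$
The exponent $p_\tau$ is optimal for every $\tau<1$. The constant $1$ is optimal as well: there is a potential with $\tau=1$ and no positive eigenvalue for which $W_\pm$ are unbounded on $L^p(\R^3)$ for every $p\ne2$.

We also give a criterion for boundedness beyond $p_\tau$ in terms of zero energy solutions. In particular, the known classification for $1<p<\infty$ extends to all $V=o(|x|^{-4})$.
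\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $H=\Delta^2+V$ on $\R^3$, where $V$ is real and $|V(x)|\lesssim\<x\>^{-\mu}$ with $\mu>1$. Short range scattering theory (\cite{Kuroda}, \cite[Chapter XIV]{Hormander}) shows that the {\it wave operators}
$$W_\pm=W_\pm(H,\Delta^2)=\slim_{t\to\pm\infty}e^{itH}e^{-it\Delta^2}$$
exist and are isometries onto the orthogonal complement of the eigenfunctions of $H$. The positive eigenvalues have finite multiplicity and can accumulate only at $0$ and $\infty$, and their eigenfunctions decay faster than any power of $|x|$. Since
\begin{equation}\label{intertwine}
f(H)P_{\rm ac}(H)=W_\pm f(\Delta^2)W_\pm^*,
\end{equation}
$L^p$-bounds for $W_\pm$ carry estimates for functions of $\Delta^2$ over to $H$.

Goldberg and Green \cite{GG} obtained such bounds for $1<p<\infty$ when zero is a regular point and $\mu>9$. Mizutani, Wan and Yao \cite[Theorem 1.3]{MWY} treated the zero resonances of the first, second and third kind, for $\mu>13$, $21$ and $25$ respectively. They proved that $W_\pm$ are always bounded for $1<p<3$, and decided when they are bounded for $3\le p<\infty$. Cheng, Soffer, Wu and Yao \cite{CSWY} extended the positive results to higher orders and low odd dimensions. In the present case their conditions are $\mu>13$, $17$ and $21$. All these works exclude positive eigenvalues, and they need fast decay in order to expand the resolvent at zero energy.

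Scaling suggests that the natural rate is $|x|^{-4}$. At that rate the potential is no longer negligible at low energy, and its size matters. The purpose of this paper is to find the exact range of $p$ as a function of this size.

\subsection{The main results}
For a real $V\in L^\infty(\R^3)$ and for $0\le\tau<1$ we set
$$
\tau(V)=\lim_{R\to\infty}\big\||x|^4V\big\|_{L^\infty(|x|>R)},\qquad p_\tau=\frac{6}{\sqrt{5+4\sqrt{1+\tau}}-1}.
$$
The exponent $p_\tau$ decreases from $p_0=3$ to $2.649\ldots$ as $\tau$ increases to $1$. We write $\B(L^p)$ for the bounded operators on $L^p(\R^3)$.

\begin{theorem}\label{main}
Let $H=\Delta^2+V$ with a real-valued $V\in L^\infty(\R^3)$.

{\rm (i)} If $\tau(V)\le\tau<1$, then $W_\pm\in\B(L^p)$ for all $1<p<p_\tau$.

{\rm (ii)} For each $0\le\tau<1$ there is a smooth radial $V$ with $\tau(V)=\tau$ such that $W_\pm\notin\B(L^p)$ for any $p_\tau\le p\le\infty$.

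{\rm (iii)} There is a continuous $V$ with $\tau(V)=1$ such that $H$ has no positive eigenvalue and $W_\pm\notin\B(L^p)$ for any $p\in[1,\infty]\setminus\{2\}$.
\end{theorem}

Thus the set of $p\in(1,\infty)$ for which $W_\pm\in\B(L^p)$ whenever $\tau(V)\le\tau$ is exactly $(1,p_\tau)$ if $\tau<1$, and exactly $\{2\}$ if $\tau\ge1$. Part (i) allows any singularity at zero energy, positive eigenvalues, and infinitely many negative eigenvalues.

For an individual potential the range can be larger. By a {\it zero energy solution} we mean a function $\phi\in H^4_{\rm loc}(\R^3)$ with $H\phi=0$. Let $\E$ be the space of such solutions in $L^2$, and let $B_R=\{|x|<R\}$.

\begin{theorem}\label{criterion}
Let $\tau(V)<1$ and $2<p<\infty$. Then $W_\pm\in\B(L^p)$ provided that $\E\subset L^{p'}$ and that
\begin{equation}\label{RH}
\inf_{e\in\E}\|\phi-e\|_{L^p(B_R)}\le CR^{\frac3p-\frac32}\|\phi\|_{L^2(B_{3R})}
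\end{equation}
for all $R\ge1$ and all zero energy solutions $\phi$. These two conditions are also necessary if $H$ has finitely many negative eigenvalues, which is always the case when $\tau(V)<9/16$.
\end{theorem}

Throughout the paper, $\alpha=(\sqrt5-1)/2$.

\begin{corollary}\label{cor}
Let $\tau(V)\le\tau<1$, and let $\mathcal Z$ be the space of zero energy solutions which are $O(|x|^{-\alpha})$ at infinity.

{\rm (i)} Let $q_\tau=6/\big(\sqrt{5-4\sqrt{1-\tau}}-1\big)$, with $q_0=\infty$. If $2<p<q_\tau$ and $\mathcal Z\subset L^{p'}$, then $W_\pm\in\B(L^p)$.

{\rm (ii)} Let $V=o(|x|^{-4})$. Then $W_\pm\in\B(L^p)$ for $1<p<3$. For $3\le p<\infty$, $W_\pm\in\B(L^p)$ if and only if $\mathcal Z\subset L^{p'}$.
\end{corollary}

\begin{remark}
(i) Under the decay assumptions of \cite{MWY}, each $\phi\in\mathcal Z$ is a sum of homogeneous terms of degrees $-1$ and $-2$ and a remainder $O(|x|^{-3})$. These two terms vanish exactly when the second and third moments of $V\phi$ do. For $p\ge3$, the condition $\mathcal Z\subset L^{p'}$ is therefore the condition $S_2L^2=S_3L^2=S_4L^2$ of \cite{MWY}, and Corollary \ref{cor} (ii) recovers their theorem.

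(ii) By \eqref{intertwine} and the free estimate, Theorem \ref{main} (i) gives
$$\|e^{itH}P_{\rm ac}(H)\|_{L^{p'}\to L^p}\lesssim|t|^{-\frac32(\frac12-\frac1p)},\qquad 2\le p<p_\tau.$$

(iii) We have not proved the necessity in Theorem \ref{criterion} when the negative spectrum is infinite. Theorem \ref{main} does not depend on it.
\end{remark}

\subsection{Further related results}
The $L^p$ theory of wave operators goes back to Yajima \cite{Yajima}. For $\Delta^2+V$ on $\R^3$ the bounds can fail at $p=1,\infty$ even for compactly supported $V$, see \cite{MWY2}. Even dimensions are treated in \cite{CSWY2}, and endpoint results for $-\Delta+V$ are in \cite{CMY}. At critical decay, Miao, Su and Zheng \cite{MSZ} studied the exact inverse square potential, and D'Ancona, Gao and Zhang \cite{DGZ} studied critical electromagnetic potentials. Hoshiya and Taira \cite{HT} proved unboundedness for all $p\neq2$ for modified wave operators.

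We do not use resolvent expansions. Instead we rescale each dyadic energy interval to unit size and prove a resolvent bound which is uniform in the scale. The only obstruction to this bound is an embedded eigenvalue of a limit operator on $\R^3\setminus\{0\}$. Lemma \ref{unique} rules it out when $\tau(V)<1$. When $\tau(V)=1$, embedded eigenvalues can be created at arbitrarily low energies, and perturbing them destroys all $L^p$-bounds.

Several tools are borrowed. The weighted estimates of Section \ref{s21} are of the type introduced by Kondrat'ev \cite{Kondratev}. The compactness argument follows Agmon \cite{Agmon}. We treat a neighbourhood of the origin as a black box in the sense of Sj\"ostrand and Zworski \cite{SZ}, and \eqref{vodev} is a form of Vodev's identity \cite{Vodev}. The treatment of embedded eigenvalues, by a finite rank shift and by the Fermi golden rule, is as in Agmon, Herbst and Skibsted \cite{AHS}. The reduction to singular integrals in $|x|-|y|$ appears in \cite{GG,MWY2,CSWY}. Condition \eqref{RH} is modelled on Shen's criterion for Riesz transforms \cite{Shen}. Multiplier identities for $\Delta^2$ were used to exclude eigenvalues in \cite{CFK}. Examples obtained by prescribing a solution occur in \cite{MWY} and \cite[Section 7.1]{FSWY}.

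\subsection{Notations}
\begin{itemize}
\item $r=|x|$, $\hat x=x/r$, $A_j=\{2^j\le r<2^{j+1}\}$, and $U_kf(x)=f(2^{-k}x)$.
\item $\chi\in C_0^\infty(B_2)$ is radial, $0\le\chi\le1$, $\chi=1$ on $B_{3/2}$, and $\chi_R=\chi(\cdot/R)$.
\item $\|\cdot\|_p$ is the $L^p$ norm, $L^2_s=\<x\>^{-s}L^2$, and
$$[u]_\gamma=\|r^{\gamma-3/2}u\|_2,\qquad\|u\|_{(\gamma)}=\|\<x\>^{\gamma-3/2}u\|_2.$$
\item $\N_\gamma$ is the space of zero energy solutions with $\|\phi\|_{(\gamma)}<\infty$. Thus $\E=\N_{3/2}$.
\item $\square_n$ is the unit cube centred at $n\in\Z^3$. The space $X_\theta$ has the norm $\sum_n\<n\>^\theta\|f\|_{L^2(\square_n)}$, its dual $X_\theta^*$ has the norm $\sup_n\<n\>^{-\theta}\|f\|_{L^2(\square_n)}$, and $X=X_0$.
\item $W=W_-$. Complex conjugation interchanges $W_-$ and $W_+$, so we only study $W$.
\item $\delta$ is a small positive number which may change from line to line.
\end{itemize}
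In Sections \ref{s2}--\ref{s4} we assume $\tau(V)\le\tau<1$.

\section{The zero energy solutions and resolvent estimates}\label{s2}

\subsection{Weighted estimates at zero energy}\label{s21}
Since $|V|\lesssim r^{-4}$, the interior elliptic estimates are scale invariant. For fixed $\Omega\Subset\Omega'\Subset\R^3\setminus\{0\}$ and all $R>0$,
\begin{equation}\label{interior}
\sum_{j\le4}R^j\|\nabla^ju\|_{L^2(R\Omega)}+R^{\frac32}\|u\|_{L^\infty(R\Omega)}\lesssim\|u\|_{L^2(R\Omega')}+R^4\|Hu\|_{L^2(R\Omega')}.
\end{equation}
If $Hu=0$, the right side may be replaced by $R^{3/2-3/q}\|u\|_{L^q(R\Omega')}$ for any $q>1$. Adding the estimate on a fixed ball, we get
\begin{equation}\label{pointwise}
|u(x)|\lesssim\<x\>^{-\gamma}\big(\|u\|_{(\gamma)}+\|Hu\|_{(\gamma+4)}\big).
\end{equation}

Let $t=\log r$. Then $[u]_\gamma$ is the norm of $r^\gamma u$ in $L^2(\R_t\times S^2)$. On spherical harmonics of degree $\ell$, the operator $r^{\gamma+4}\Delta^2r^{-\gamma}$ acts as $P_\ell(\gamma-\partial_t)$, where
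\begin{equation}\label{P}
\begin{split}
P_\ell(z)&=(z+\ell)(z+\ell+2)(z-\ell-1)(z-\ell+1)\\
&=\big(z^2+z-\ell(\ell+1)-1\big)^2-(2\ell+1)^2.
\end{split}
\end{equation}
The roots are real, so $|P_\ell(\gamma+i\xi)|\ge|P_\ell(\gamma)|$. Let $c(\gamma)=\min_\ell|P_\ell(\gamma)|$. If $c(\gamma)>0$, Plancherel's theorem shows that $\Delta^2$ on $\R^3\setminus\{0\}$ is invertible between the weighted spaces, with the Rellich inequality
\begin{equation}\label{rellich}
c(\gamma)[u]_\gamma\le[\Delta^2u]_{\gamma+4}\qquad\text{if }[u]_\gamma<\infty.
\end{equation}
By Cauchy's theorem, the inverses for two values of $\gamma$ agree on their common domain if $c>0$ between these values.

With $s=\gamma^2+\gamma\ge-1/4$, the numbers $P_0(\gamma),\dots,P_3(\gamma)$ are
$$s(s-2),\quad s(s-6),\quad(s-2)(s-12),\quad(s-6)(s-20).$$
Hence $c(\gamma)=|s(s-2)|$ for $s\le4$, and $c(\gamma)=s(6-s)$ for $4\le s\le6$. For $1\le\gamma\le3/2$, comparing the factors in \eqref{P} gives $|P_1(3-\gamma)|\ge P_0(\gamma)$, so that $c(3-\gamma)\ge c(\gamma)$. The values $\gamma=3/q_\tau$, $\alpha$ and $3/p_\tau$ correspond to $s=1-\sqrt{1-\tau}$, $1$ and $1+\sqrt{1+\tau}$. Therefore $c(\alpha)=c(-1-\alpha)=1$ and
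\begin{equation}\label{gaps}
c>\tau\quad\text{on }\Big(\frac3{q_\tau},\alpha\Big]\quad\text{and on }\Big(\frac3{p_\tau},3-\frac3{p_\tau}\Big)\supset\Big[\frac54,\frac74\Big].
\end{equation}

\begin{lemma}\label{zero}
If $c(\gamma)>\tau(V)$, then $\dim\N_\gamma<\infty$, and for all $u\in H^4_{\rm loc}$ with $\|u\|_{(\gamma)}<\infty$,
\begin{equation}\label{apriori}
\inf_{\phi\in\N_\gamma}\|u-\phi\|_{(\gamma)}\lesssim\|Hu\|_{(\gamma+4)}.
\end{equation}
The space $\N_\gamma$ is constant on each interval on which $c>\tau(V)$.
\end{lemma}

\begin{proof}
Take $R$ so large that $\|r^4V\|_{L^\infty(r>R)}<c(\gamma)$. Applying \eqref{rellich} to $(1-\chi_R)u$ and using \eqref{interior}, we obtain
$$\|u\|_{(\gamma)}\lesssim\|Hu\|_{(\gamma+4)}+\|u\|_{L^2(B_{3R})}.$$
The last term is compact with respect to the graph norm $\|u\|_{(\gamma)}+\|Hu\|_{(\gamma+4)}$. So $H$ has finite dimensional kernel and closed range, which gives \eqref{apriori}.

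Now let $c>\tau(V)$ on $[\gamma,\gamma']$ and $\phi\in\N_\gamma$. The function $u=(1-\chi_R)\phi$ solves $(\Delta^2+1_{r>R}V)u=g$ with $g\in L^2$ supported in an annulus. For large $R$, the Neumann series for $u$ converges in both $[\,\cdot\,]_\gamma$ and $[\,\cdot\,]_{\gamma'}$. Hence $\phi\in\N_{\gamma'}$.
\end{proof}

\subsection{A uniqueness lemma}
The following lemma is the reason why the constant $1$ can be reached. Its proof is given in Section \ref{s6}.

\begin{lemma}\label{unique}
Let $|V_\infty|\le r^{-4}$, and let $u,w\in H^4_{\rm loc}(\R^3\setminus\{0\})$ satisfy
$$(\Delta^2+V_\infty)u=u,\qquad(\Delta^2+V_\infty)w=u\qquad\text{in }\R^3\setminus\{0\}.$$
Assume that $[u]_\gamma<\infty$ for all $\gamma\ge3/2$, that $[w]_\alpha<\infty$, and that $\<u,w\>=\|u\|_2^2$. Then $u=0$.
\end{lemma}

The last assumption is what remains of self-adjointness at the origin in the scaling limit. It cannot be dropped, as is shown by $V_\infty=0$, $u=e^{-r}/r$, $w=(e^{-r}-1)/r$.

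\subsection{Uniform resolvent estimates}
Let $\mathcal D=\{1/4\le\Re\lambda\le4,\ 0<\Im\lambda\le1/10\}$. Note that $\Im\lambda^4>0$ on $\mathcal D$. The free resolvent $\G(\lambda)=(\Delta^2-\lambda^4)^{-1}$ and its boundary values satisfy, on $\overline{\mathcal D}$,
\begin{equation}\label{free}
\G(\lambda,x,y)=\frac{e^{i\lambda|x-y|}-e^{-\lambda|x-y|}}{8\pi\lambda^2|x-y|},\qquad|\partial_\lambda^j\G(\lambda,x,y)|\lesssim\<x-y\>^{j-1}.
\end{equation}
For $\lambda>0$, $\Im\<\G(\lambda)h,h\>$ is a positive multiple of $\int_{|\xi|=\lambda}|\hat h|^2$. Agmon's division theorem \cite[Theorem 3.2]{Agmon} therefore gives, for $s>1/2$,
\begin{equation}\label{division}
h\in L^2_s,\quad\Im\<\G(\lambda)h,h\>=0\quad\Longrightarrow\quad\G(\lambda)h\in L^2_{s-1}.
\end{equation}

Let $P_+$ be the projection onto the eigenfunctions of $H$ with positive eigenvalues, and let $\Pi=(H+1)P_+$. Given $k_0\ge1$, we define
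$$
H_k=\begin{cases}2^{4k}U_k^{-1}HU_k=\Delta^2+V_k,&|k|\ge k_0,\\ 2^{4k}U_k^{-1}(H-\Pi)U_k,&|k|<k_0,\end{cases}
\qquad J_k=\begin{cases}1-\chi,&k\ge k_0,\\1,&k<k_0,\end{cases}
$$
where $V_k(x)=2^{4k}V(2^kx)$. We also set
$$\RR_k(\lambda)=(H_k-\lambda^4)^{-1},\qquad\V_k=H_kJ_k-J_k\Delta^2,\qquad T_k(\lambda)=J_k-\V_k^*\RR_k(\lambda).$$
Since $\V_k^*=J_kH_k-\Delta^2J_k$, we have
\begin{equation}\label{JR}
J_k\RR_k(\lambda)=\G(\lambda)T_k(\lambda).
\end{equation}
Moreover, uniformly in $k$ and for $0\le\theta\le3/4$,
\begin{equation}\label{Vbound}
\|\V_k^*u\|_{L^2(\square_n)}\lesssim\<n\>^{\theta-4}\big(\|u\|_{X_\theta^*}+\|H_ku\|_{L^2(B_3)}\big).
\end{equation}
For $|k|\ge k_0$ this follows from $|J_kV_k|\lesssim\<x\>^{-4}$ and \eqref{interior}. For $|k|<k_0$ it holds once we know that $\Pi$ has finite rank, because the kernel of $\Pi$ then decays rapidly.

\begin{proposition}\label{LAP}
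The operator $\Pi$ has finite rank. If $k_0$ is large enough, then
$$\sup_{k\in\Z}\ \sup_{\lambda\in\mathcal D}\|\RR_k(\lambda)\|_{X\to X^*}<\infty.$$
\end{proposition}

\begin{proof}
We begin with low energies, and write $J=1-\chi$. If the bound for $k\ge k_0$ fails for every $k_0$, there are $k_n\to\infty$, $\lambda_n\in\mathcal D$ and $u_n\in H^4$ with
$$(H_{k_n}-\lambda_n^4)u_n=f_n,\qquad\|f_n\|_X\to0,\qquad\|u_n\|_{X^*}=1.$$
We pass to subsequences without comment. Let $\lambda_n\to\lambda$. Since
\begin{equation}\label{flux}
\Im\lambda_n^4\,\|u_n\|_2^2=\Im\<u_n,f_n\>\to0
\end{equation}
and $\|u_n\|_2\ge1$, the number $\lambda$ is real. Locally in $\R^3\setminus\{0\}$, we have $V_{k_n}\to V_\infty$ weakly$^*$ in $L^\infty$, and $u_n\to u$ weakly in $H^4$ and strongly in $H^3$. Thus $|V_\infty|\le r^{-4}$, and $(\Delta^2+V_\infty)u=\lambda^4u$ away from the origin.

\smallskip\noindent
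\underline{(i) The behaviour at infinity}. By \eqref{JR}, $Ju_n=\G(\lambda_n)h_n$ with $h_n=Jf_n-\V_{k_n}^*u_n$. The functions $-\V_{k_n}^*u_n$ are bounded in $X_{3/4}$ by \eqref{Vbound}, and they converge weakly to $h=-JV_\infty u+[\Delta^2,J]u$. The kernel \eqref{free} is uniformly continuous and decays, so $Ju_n\to Ju=\G(\lambda)h$ uniformly. By \eqref{flux},
$$\Im\<\G(\lambda)h,h\>=\lim\Im\<\G(\lambda_n)h_n,h_n\>=\lim\Im\lambda_n^4\,\|Ju_n\|_2^2=0.$$
We have $h\in L^2_2$. Whenever $h\in L^2_s$, \eqref{division} gives $Ju\in L^2_{s-1}$ and hence $h\in L^2_{s+3}$. So $Ju\in L^2_s$ for all $s$.

\smallskip\noindent
\underline{(ii) No mass concentrates at the origin}. Let $\rho_n=(4^{-k_n}+r^2)^{1/2}$. After rescaling, \eqref{apriori} holds for $H_{k_n}$ with the same constant and with $\rho_n$ in place of $\<x\>$. The functions
$$g_n=H_{k_n}(\chi u_n)=\lambda_n^4\chi u_n+\chi f_n+[\Delta^2,\chi]u_n$$
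are supported in $B_2$ and bounded in $L^2$. By \eqref{gaps} and Lemma \ref{zero}, $\N_{5/4}=\E=\N_{7/4}$. Using $\gamma=5/4$ we can therefore write $\chi u_n=e_n+z_n$, where $U_{k_n}e_n\in\E$ and
$$\|\rho_n^{-1/4}z_n\|_2\lesssim1,\qquad\|\rho_n^{1/4}e_n\|_2\lesssim2^{-k_n/4}\|e_n\|_2.$$
It follows that $0=\<g_n,e_n\>=\lambda_n^4\|e_n\|_2^2+o(1)\|e_n\|_2$, and so $\|e_n\|_2\to0$. Also $\|z_n\|_{L^2(B_\ep)}\lesssim(\ep+2^{-k_n})^{1/4}$. Hence $u_n\to u$ in $L^2(B_2)$. Together with (i), this shows that $u\in L^2$ and $\|u\|_{X^*}=1$.

\smallskip\noindent
\underline{(iii) The condition at the origin}. Now use $\gamma=\alpha$ to write $\chi u_n=\phi_n+w_n$ with $H_{k_n}\phi_n=0$ and $\|\rho_n^{\alpha-3/2}w_n\|_2\lesssim1$. Then $\phi_n\to\phi$ weakly in $L^2_{\rm loc}(\R^3)$, and strongly away from the origin, where $(\Delta^2+V_\infty)\phi=0$. The function $w=u-\phi=Ju+\lim w_n$ satisfies $[w]_\alpha<\infty$ and $(\Delta^2+V_\infty)w=\lambda^4u$.

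Letting $n\to\infty$ in $\<H_{k_n}(\chi_Ru_n),\phi_n\>=0$ gives
$$\lambda^4\<\chi_Ru,\phi\>=-\<[\Delta^2,\chi_R]u,\phi\>.$$
By (i), the right side tends to zero as $R\to\infty$. Thus $\<u,\phi\>=0$, that is, $\<u,w\>=\|u\|_2^2$. After a dilation we may assume $\lambda=1$, and Lemma \ref{unique} gives $u=0$. This contradicts (ii).

\smallskip\noindent
\underline{(iv) The other energies}. For $k\le0$ we have $\|V_k\|_{X^*\to X}\lesssim2^k$, so the bound for $k\le-k_0$ follows from a Neumann series. The bounds for $|k|\ge k_0$ exclude small and large positive eigenvalues. Hence $\Pi$ has finite rank.

Finally, suppose that the bound fails for a fixed $k$ with $|k|<k_0$. Step (i), with $J=1$, then produces a nonzero $L^2$ eigenfunction of $H-\Pi$ with a positive eigenvalue. There is none, since $H-\Pi=-1$ on the range of $P_+$.
\end{proof}

\begin{proposition}\label{smooth}
The resolvents $\RR_k(\lambda)$ extend continuously to $\overline{\mathcal D}$ in $\B(X,X^*)$. Their boundary values form a bounded family in $C^{1,3/4}\big([\frac14,4];\B(X_{3/4},X_{3/4}^*)\big)$.
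\end{proposition}

\begin{proof}
We omit $k$, and let $T^t$ be the transpose of $T$. Both $\RR$ and $\G$ equal their transposes. The first resolvent identity and \eqref{JR} thus give
\begin{equation}\label{vodev}
\begin{split}
\RR(\lambda)-\RR(\lambda')={}&(\lambda^4-\lambda'^4)\RR(\lambda)(1-J^2)\RR(\lambda')\\
&+T(\lambda)^t\big(\G(\lambda)-\G(\lambda')\big)T(\lambda').
\end{split}
\end{equation}
By \eqref{Vbound} and Proposition \ref{LAP}, $T(\lambda)$ is uniformly bounded on $X$ and on $X_{3/4}$. So \eqref{free} and \eqref{vodev} show that $\RR$ is Lipschitz in $\B(X,X^*)$. By \eqref{Vbound} again, $T$ is Lipschitz in $\B(X_{3/4})$.

By \eqref{free}, $\G$ is of class $C^{1,3/4}$ in $\B(X_{3/4},X_{3/4}^*)$. In that space \eqref{vodev} yields
$$\partial_\lambda\RR=4\lambda^3\RR(1-J^2)\RR+T^t(\partial_\lambda\G)T,$$
and the right side is H\"older continuous of order $3/4$, uniformly in $k$.
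\end{proof}

\section{The stationary formula and the boundedness for $1<p\le2$}\label{s3}

In this section $1<p<\infty$.

\subsection{Some integral operators}
We call a family of operators $(O_k)_{k\in\Z}$ {\it localized} if
$$\|1_{A_i}O_k1_{A_j}\|_{\B(L^p)}\lesssim2^{-\delta(|i|+|j|)},\qquad i,j,k\in\Z.$$
In that case the $(i,j)$ block of a finite sum $\sum_kU_kO_kU_k^{-1}$ has norm $\lesssim\sum_k2^{-\delta(|i-k|+|j-k|)}$. Such sums are therefore uniformly bounded on $L^p$.

Fix $\widetilde\varphi\in C_0^\infty((\frac14,4))$ equal to $(16\pi^3\lambda)^{-1}$ on $[\frac12,2]$. For $t\in\R$ and $z,w\in\R^3$, put $L=2+|t|+|z|+|w|$ and
$$K_{t,z,w}(x,y)=\int\widetilde\varphi(\lambda)e^{i\lambda t}\,\frac{e^{i\lambda\rho}-e^{-\lambda\rho}}{\rho}\,\frac{\sin\lambda\sigma}{\sigma}\,d\lambda,\qquad\rho=|x-z|,\ \sigma=|y-w|.$$

\begin{lemma}\label{model}
Suppose that
\begin{equation}\label{moment}
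\sup_k\iiint\<t\>L^{1/8}|m_k(t,z,w)|\,dt\,dz\,dw<\infty,
\end{equation}
and let $\Omega_k=\iiint m_kK_{t,z,w}\,dt\,dz\,dw$. Then the finite sums $\sum_kU_k\Omega_kU_k^{-1}$ are uniformly bounded on $L^p$.
\end{lemma}

\begin{proof}
Let $h(s)=\frac i2\int\widetilde\varphi(\lambda)e^{i\lambda s}d\lambda$ and $\Sigma=\bigcup_{|i-j|\le1}A_i\times A_j$. We compare $K=K_{t,z,w}$ with
$$F(x,y)=1_\Sigma(x,y)\frac{h(\zeta)}{|x||y|},\qquad\zeta=t+|x|-|y|-\hat x\cdot z+\hat y\cdot w.$$

\smallskip\noindent
\underline{(i) The error}. Integration by parts gives, for every $N$,
\begin{equation}\label{Kbound}
|K(x,y)|\lesssim\<\rho\>^{-1}\<\sigma\>^{-1}\sum_\pm\<t+\rho\pm\sigma\>^{-N}.
\end{equation}
Thus $K$ is bounded, and both of its Schur integrals are $O(\<t\>)$. Its norms $L^p\to L^p$, $L^p\to L^\infty$ and $L^1\to L^p$ are therefore $O(\<t\>)$, and its $(i,j)$ block has norm $\lesssim\<t\>\min(1,2^{3i/p},2^{3j/p'})$. By Schur's test, the blocks of $F$ have norm $\lesssim\min(1,2^i,2^j)$.

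Suppose that $R=2^{\max(i,j)}\ge100L^4$. If $|i-j|\ge2$, then $F=0$ and $K=O(R^{-N})$ on $A_i\times A_j$. If $|i-j|\le1$, then on this set
\begin{gather*}
K=\frac{h(t+\rho-\sigma)}{\rho\sigma}+O(R^{-N}),\\
t+\rho-\sigma=\zeta+O\Big(\frac{L^2}R\Big),\qquad\frac{|x||y|}{\rho\sigma}=1+O\Big(\frac LR\Big),
\end{gather*}
so that $|K-F|\lesssim L^2R^{-3}\<\zeta\>^{-2}+R^{-N}$. In both cases the block of $K-F$ has norm $\lesssim L^2/R$. Altogether, for all $i$ and $j$,
$$\|1_{A_i}(K-F)1_{A_j}\|_{\B(L^p)}\lesssim\<t\>\min\big(1,\ L^22^{-\max(i,j)/2},\ 2^{\delta\min(i,j)}\big).$$
Taking a geometric mean, we bound this by $C\<t\>L^{1/8}2^{-\delta(|i|+|j|)}$ with a smaller $\delta$. By \eqref{moment}, the errors form a localized family.

\smallskip\noindent
\underline{(ii) The main term}. The set $\Sigma$ is invariant under dyadic dilations. So the contribution of $F$ to the sum has the kernel
$$1_\Sigma(x,y)\frac{\mathfrak h_{\hat x,\hat y}(|x|-|y|)}{|x||y|},\qquad\mathfrak h_{\vartheta,\omega}(s)=\sum_k2^{-k}h_k(2^{-k}s),$$
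where $h_k(s)=\iiint m_k\,h(s+t-\vartheta\cdot z+\omega\cdot w)\,dt\,dz\,dw$. The Fourier transform of $h_k$ is supported in $[\frac14,4]$, and
$$\int\<s\>^{1/8}(|h_k|+|h_k'|)\,ds\lesssim1$$
uniformly in $k$ and in $\vartheta,\omega\in S^2$. Hence $\mathfrak h=\mathfrak h_{\vartheta,\omega}$ has a bounded Fourier transform, and
$$\int_{|s|>2|a|}|\mathfrak h(s-a)-\mathfrak h(s)|\,ds\lesssim\sum_k\min\big(2^{-k}|a|,(2^{-k}|a|)^{-1/8}\big)\lesssim1.$$
By the Calder\'on--Zygmund theorem, convolution with $\mathfrak h_{\vartheta,\omega}$ is bounded on $L^p(\R)$, uniformly in $\vartheta$ and $\omega$. On a block with $|i-j|\le1$ we have $|x|\sim|y|\sim2^i$. Polar coordinates and Minkowski's inequality in $\omega$ thus give a uniform bound for each block. Since the block matrix is tridiagonal, the lemma follows.
\end{proof}

\subsection{The dyadic decomposition of the wave operator}
Take a smooth $\varphi$ supported in $[\frac12,2]$ with $\sum_k\varphi(2^k\lambda)=1$ for $\lambda>0$. By density it suffices to consider $f$ with $\hat f\in C_0^\infty(\R^3\setminus\{0\})$. Let
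$$u_k=W\varphi(2^k|D|)f,\qquad v_k=W\varphi(2^k|D|)|D|^{-4}f.$$
Then $Wf=\sum u_k$ is a finite sum, and $Hv_k=u_k$.

\begin{proposition}\label{reduction}
We have $\big\|Wf-\sum_{k\ge k_0}\chi_{2^k}u_k\big\|_p\lesssim\|f\|_p$. Moreover, there are $b_k\ge0$ with $\|(b_k)\|_{\ell^p}\lesssim\|f\|_p$ such that, for $R=2^k$ and $k\ge k_0$,
\begin{equation}\label{inner}
R^{-4}\|v_k\|_{L^2(B_{8R})}+\|u_k\|_{L^2(B_{8R})}+R^4\|Hu_k\|_{L^2(B_{8R})}\le R^{\frac32-\frac3p}b_k.
\end{equation}
\end{proposition}

\begin{proof}
Since $P_+e^{-it\Delta^2}\to0$ strongly, $H$ and $H-\Pi$ have the same wave operators. Likewise, inserting $J_k$ does not change them. Let $W_k=U_k^{-1}WU_k\varphi(|D|)$. Writing Cook's integral for $\slim e^{itH_k}J_ke^{-it\Delta^2}$ as an Abel limit and using Proposition \ref{smooth}, we obtain
\begin{equation}\label{stationary}
W_k=J_k\varphi(|D|)-\int\varphi(\lambda)\RR_k(\lambda)\V_kE(\lambda)\,d\lambda.
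\end{equation}
Here $E(\lambda)$ is the spectral density of $|D|$, with kernel $\lambda\sin(\lambda|x-y|)/(2\pi^2|x-y|)$. By \eqref{JR},
\begin{equation}\label{split}
\begin{split}
W_k&=\varphi(|D|)-(1-J_k^2)\varphi(|D|)+(1-J_k)W_k-\Omega_k,\\
\Omega_k&=\int\varphi(\lambda)\G(\lambda)T_k(\lambda)\V_kE(\lambda)\,d\lambda.
\end{split}
\end{equation}

Choose a Schwartz function $\varrho$ such that $\varrho*u=u$ whenever $\hat u$ is supported in $B_4$, and let $g_{k,w}=\V_k\varrho(\cdot-w)$. Then
$$\V_kE(\lambda)f=\int g_{k,w}\,(E(\lambda)f)(w)\,dw,\qquad|g_{k,w}(z)|\lesssim\<w\>^{-4}\<z-w\>^{-N}.$$
So $\Omega_k$ has the form considered in Lemma \ref{model}, with
$$\int e^{i\lambda t}m_k(t,\cdot,w)\,dt=\varphi(\lambda)J_kg_{k,w}-\varphi(\lambda)\V_k^*\RR_k(\lambda)g_{k,w}.$$
The first term clearly satisfies \eqref{moment}. For the second, note that $\|g_{k,w}\|_{X_{3/4}}\lesssim\<w\>^{-13/4}$. Proposition \ref{smooth} and \eqref{Vbound} give
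$$\|\varphi\V_k^*\RR_kg_{k,w}\|_{C^{1,3/4}(\R;L^2(\square_n))}\lesssim\<n\>^{-13/4}\<w\>^{-13/4}.$$
The same bound then holds in the Sobolev space $H^{5/3}(\R;L^2(\square_n))$. Since $\frac53-\frac12>\frac98$ and $\frac{13}4-\frac18>3$, Plancherel's theorem and the Cauchy--Schwarz inequality yield \eqref{moment}.

We now conjugate \eqref{split} by $U_k$ and sum over $k$. The first terms add up to the identity, and the second terms form a localized family. The third terms give $\sum_{k\ge k_0}\chi_{2^k}u_k$, and the last terms are covered by Lemma \ref{model}. This proves the first assertion.

In the same way, on $B_8$ we have $\varphi(\lambda)\RR_k(\lambda)g_{k,w}=\int e^{i\lambda t}\widetilde m_k(t,w)\,dt$ with
$$\iint\<t\>L^{1/8}\|\widetilde m_k(t,w)\|_{L^2(B_8)}\,dt\,dw\lesssim1,\qquad L=2+|t|+|w|.$$
Hence the integral in \eqref{stationary}, restricted to $B_8$, has the kernel $\iint\widetilde m_k(t,w)(x)K^0_{t,w}(y)\,dt\,dw$, where $K^0_{t,w}$ obeys \eqref{Kbound} with $\rho=0$. Now
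$$\|K^0_{t,w}\|_{L^{p'}(A_j)}\lesssim\<t\>\min(1,L2^{-j},2^{3j/p'})\lesssim\<t\>L^{1/8}2^{-\delta|j|}.$$
Therefore $\|W_kg\|_{L^2(B_8)}\lesssim\sum_j2^{-\delta|j|}\|g\|_{L^p(A_j)}$. The same holds with $\lambda^{\pm4}\varphi$ in place of $\varphi$. Rescaling gives \eqref{inner} with $b_k=C\sum_j2^{-\delta|j-k|}\|f\|_{L^p(A_j)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)} for $1<p<2$]
By H\"older's inequality and \eqref{inner},
$$\|\chi_{2^k}u_k\|_{L^p(A_i)}\lesssim2^{-(k-i)(\frac3p-\frac32)}b_k\qquad(i\le k),$$
and the left side vanishes for $i>k$. Young's inequality on $\ell^p(\Z)$ gives $\|\sum_{k\ge k_0}\chi_{2^k}u_k\|_p\lesssim\|f\|_p$.
\end{proof}

\section{The boundedness and unboundedness for $p>2$}\label{s4}

\subsection{The proof of Theorem \ref{criterion}}
\mbox{}

\smallskip\noindent
\underline{(i) Sufficiency}. Let $\gamma=-1-\alpha$ and write $\N_\gamma=\E\oplus\N'$. This space is finite dimensional, so $\|\cdot\|_{L^2(B_{R_1})}$ is a norm on it for some $R_1\ge1$. Consequently, for $q\in\{2,p\}$ and $R\ge R_1$,
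\begin{equation}\label{complement}
\|e\|_q+\|\phi\|_{L^q(B_R)}\lesssim\|\phi+e\|_{L^q(B_R)},\qquad e\in\E,\ \phi\in\N'.
\end{equation}

We first improve \eqref{RH}. For $\phi\in\N'$ let $a(R)=\|\phi\|_{L^p(B_R)}$. By \eqref{RH}, \eqref{complement} and H\"older's inequality, for $R\ge R_1$ and $0<\ep<1$,
$$a(\ep R)\le a(R)\le C\ep^{\frac32-\frac3p}a(\ep R)+C\big(a(3R)^p-a(\ep R)^p\big)^{1/p}.$$
For a small fixed $\ep$ this gives $a(\ep R)\le\vartheta a(3R)$ with $\vartheta<1$. We iterate, and use $a(\rho)\lesssim\rho^{3/p}a(R_1)$ for $\rho\le R_1$. The result is
\begin{equation}\label{improved}
\|\phi\|_{L^p(B_\rho)}\lesssim(\rho/R)^\delta R^{\frac3p-\frac32}\|\phi\|_{L^2(B_{3R})},\qquad0<\rho\le R,\quad R\ge R_1.
\end{equation}

We may take $k_0$ as large as we like. Let $R=2^k$ with $k\ge k_0$. By \eqref{inner}, \eqref{interior} and $\gamma+\frac52>0$, we have $\|H(\chi_{2R}u_k)\|_{(\gamma+4)}\lesssim R^{\gamma-3/p}b_k$. Lemma \ref{zero} and \eqref{pointwise} give
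$$\chi_{2R}u_k=e_k+\phi_k+w_k,\qquad e_k\in\E,\quad\phi_k\in\N',\quad\|w_k\|_{L^\infty(B_{8R})}\lesssim R^{-3/p}b_k.$$
By \eqref{complement}, $\|\phi_k\|_{L^2(B_{6R})}\lesssim R^{3/2-3/p}b_k$. Hence \eqref{improved} shows that
\begin{equation}\label{good}
\|\phi_k+w_k\|_{L^p(A_i)}\lesssim2^{-\delta(k-i)}b_k,\qquad i\le k.
\end{equation}
As before, it follows that $\|\sum\chi_{2^k}(\phi_k+w_k)\|_p\lesssim\|f\|_p$.

It remains to bound the $e_k$. Let $\mathbf e\in L^{p'}$ be the sum of the moduli of an orthonormal basis of $\E$. For $e\in\E$ with $\|e\|_2=1$, we use $u_k=Hv_k$, \eqref{inner} and the interior estimates to get
\begin{align*}
|\<\chi_Ru_k,e\>|=|\<[\Delta^2,\chi_R]v_k,e\>|&\lesssim R^{\frac32-\frac3p}b_k\|e\|_{L^2(A_k)}\\
&\lesssim b_k\|\mathbf e\|_{L^{p'}(R/2<r<4R)}.
\end{align*}
For large $R$ we have $\|e_k\|_2^2\le2\<\chi_Re_k,e_k\>$. Since $\chi_Re_k=\chi_R(u_k-\phi_k-w_k)$, the last estimate and \eqref{good} yield
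$$\|e_k\|_p\lesssim\|e_k\|_2\lesssim b_k\sum_i2^{-\delta|k-i|}\|\mathbf e\|_{L^{p'}(A_i)}.$$
Thus $\sum_k\|e_k\|_p\lesssim\|(b_k)\|_{\ell^p}\|\mathbf e\|_{p'}$. By Proposition \ref{reduction}, $W\in\B(L^p)$.

\smallskip\noindent
\underline{(ii) Necessity}. Let $W\in\B(L^p)$, and let the negative spectrum be finite. By Lemma \ref{zero} and Proposition \ref{LAP}, the projection $I-WW^*$ has finite rank. It is bounded on $L^{p'}$, because $W\in\B(L^{p'})$ by Section \ref{s3}. So its range lies in $L^{p'}$, and in particular $\E\subset L^{p'}$.

Let $\phi$ be a zero energy solution and $u=\chi_R\phi$. Then $\|u\|_2+R^4\|Hu\|_2\lesssim\|\phi\|_{L^2(B_{3R})}$. Sobolev's inequality and $\Delta^2W^*u=W^*Hu$ give
$$\|WW^*u\|_p\lesssim\|W^*u\|_p\lesssim R^{\frac3p-\frac32}\big(\|u\|_2+R^4\|Hu\|_2\big).$$
The components of $u$ along the finitely many eigenfunctions with nonzero eigenvalue have $L^p$ norm $\lesssim\|Hu\|_2$. What remains of $u$ lies in $\E$. This proves \eqref{RH}.

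Finally, let $\tau(V)<9/16$. Since $P_\ell(-\frac12+i\xi)\ge\frac9{16}$, we have $\|\Delta u\|_2^2\ge\frac9{16}\|r^{-2}u\|_2^2$ for $u\in H^2$ with $u(0)=0$. For such $u$, the quadratic form of $H$ is at least $\ep\|\Delta u\|_2^2-C\|u\|_{L^2(B_R)}^2$ with suitable $\ep,C,R>0$. By compactness this is nonnegative on a subspace of finite codimension. So the negative spectrum is finite.\qed

\subsection{The boundedness for $2<p<p_\tau$}
We claim that \eqref{RH} holds whenever
\begin{equation}\label{suff}
\text{there is }\gamma<3/p\text{ with }c(\gamma)>\tau(V)\text{ and }\N_\gamma=\E.
\end{equation}
Indeed, \eqref{apriori} and \eqref{pointwise} provide an $e\in\E$ with
$$|\chi_R\phi-e|\lesssim\<x\>^{-\gamma}R^{\gamma-3/2}\|\phi\|_{L^2(B_{3R})},$$
and we take the $L^p(B_R)$ norm.

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)} for $2<p<p_\tau$]
Take $3/p_\tau<\gamma<3/p$. By \eqref{gaps} and Lemma \ref{zero}, $\N_\gamma=\E=\N_{3-\gamma}$. So \eqref{suff} holds. The elements of $\E$ are $O(\<x\>^{\gamma-3})$ and hence belong to $L^{p'}$. Theorem \ref{criterion} applies.
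\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{zero} and \eqref{pointwise}, $\mathcal Z=\N_\alpha$. If $\mathcal Z\subset L^{p'}$, then $\mathcal Z=\E$, since its elements are bounded. By \eqref{gaps}, condition \eqref{suff} holds with $\gamma$ slightly larger than $3/q_\tau$. This proves (i).

Only the necessity in (ii) remains. Let $\tau(V)=0$, $p\ge3$ and $W\in\B(L^p)$. By Theorem \ref{criterion}, $\E\subset L^{p'}$ and \eqref{improved} holds. Hence every nonzero $\phi\in\N'$ satisfies $\|\phi\|_{L^p(B_R)}\gtrsim R^\delta$ for large $R$. On the other hand $c>0$ on $(0,1)$, so the elements of $\mathcal Z$ are $O(r^{-\gamma})$ for all $\gamma<1$. Thus $\mathcal Z\cap\N'=\{0\}$ and $\mathcal Z=\E\subset L^{p'}$.
\end{proof}

\subsection{The unboundedness for $p\ge p_\tau$}
Here we prove Theorem \ref{main} (ii). Let $\gamma=3/p_\tau\in[1,\frac32)$. Take a smooth positive radial $\phi$ with $\phi=r^{-\gamma}$ for $r\ge1$, and let $V=-\Delta^2\phi/\phi$. Then $V=-\tau r^{-4}$ for $r\ge1$. The negative spectrum may be infinite, so we argue directly.

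A radial function $y(r)/r$ solves $Hu=\lambda^4u$ on $\R^3$ if and only if
$$y''''+Vy=\lambda^4y,\qquad y(0)=y''(0)=0.$$
We call such a $y$ regular. The solutions of $h''''=\tau r^{-4}h$ form the space
$$\mathcal S=\C r^{1-\gamma}\oplus\mathcal M\oplus\C r^{2+\gamma}.$$
Here $\mathcal M$ belongs to the exponents $\beta=\frac32\pm(\frac54-\sqrt{1+\tau})^{1/2}$, which satisfy $1\le\Re\beta\le2$. We fix a norm on $\mathcal S$.

The real parts of the exponents differ by less than $4$. So the Frobenius series
$$\Phi_\lambda[h]=\sum_{n\ge0}\lambda^{4n}h_n,\qquad h_0=h,\quad h_n\in r^{4n}\mathcal S,$$
defines an isomorphism from $\mathcal S$ onto the solutions of $y''''-\tau r^{-4}y=\lambda^4y$. It satisfies $\Phi_\lambda[h](r/\lambda)=\Phi_1[h(\cdot/\lambda)](r)$.

By Levinson's theorem, the equation with $\lambda=1$ has solutions asymptotic to $e^{\pm r}$ and $e^{\pm ir}$. Let $\mathfrak g(h)$ be the coefficient of $e^r$ in $\Phi_1[h]$. Then $\mathfrak g(r^\beta)\ne0$ for the exponents of $\mathcal M$. Indeed, $\Phi_1[r^\beta]=r^\beta F(r^4)$ with $F$ entire of order $1/4$ and $F(0)=1$. If this solution were bounded at infinity, $F$ would tend to zero on the positive axis. The Phragm\'en--Lindel\"of theorem would then force $F=0$.

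At $\lambda=0$, one regular solution is $y_1=r\phi$. The Lagrange bracket of two regular solutions vanishes. The bracket of $r^{1-\gamma}$ with $\mathcal M$ is zero, while that with $r^{2+\gamma}$ is not. So a second regular solution $y_2$ can be chosen equal to a real nonzero $h\in\mathcal M$ for $r\ge1$.

Let $y_{j,\lambda}$ be the regular solutions at energy $\lambda^4$ with the same initial data as $y_j$. For $r\ge1$ they equal $\Phi_\lambda[r^{1-\gamma}+O(\lambda^4)]$ and $\Phi_\lambda[h+O(\lambda^4)]$. Choose $c_\lambda>0$ so that $h_\lambda=c_\lambda h(\cdot/\lambda)$ has norm one; then $c_\lambda=O(\lambda)$. Dilation by $1/\lambda$ has norm $O(\lambda^{-2-\gamma})$ on $\mathcal S$, and $\gamma<3/2$. Hence, for $r\ge\lambda$ and as $\lambda\to0$,
\begin{equation}\label{limits}
\lambda^{1-\gamma}y_{1,\lambda}(r/\lambda)=\Phi_1[r^{1-\gamma}+o(1)],\qquad c_\lambda y_{2,\lambda}(r/\lambda)=\Phi_1[h_\lambda+o(1)].
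\end{equation}

Let $\mathfrak g_1$ and $\mathfrak g_2$ be the coefficients of $e^r$ in these two solutions. They are bounded. If the exponents $\beta$ are real, $h_\lambda$ converges to a multiple of some $r^\beta$. Otherwise $h_\lambda$ is periodic in $\log\lambda$ and its values span $\mathcal M$. In both cases $|\mathfrak g_2|\gtrsim1$ on a set $\Theta$ of small $\lambda$ with $\int_\Theta d\lambda/\lambda=\infty$.

The radial distorted wave $\psi_\lambda=\big(1-(H-\lambda^4-i0)^{-1}V\big)\frac{\sin\lambda r}{\lambda r}$ satisfies $\lambda r\psi_\lambda=\sin\lambda r+c\,e^{i\lambda r}+o(1)$ as $r\to\infty$. For $\lambda\in\Theta$ we thus have
$$\lambda r\psi_\lambda=C_\lambda\big(\mathfrak g_2\lambda^{1-\gamma}y_{1,\lambda}-\mathfrak g_1c_\lambda y_{2,\lambda}\big).$$
Comparing the coefficients of $e^{-i\lambda r}$ by means of \eqref{limits}, we find $|C_\lambda|\gtrsim1$.

Take a nonzero radial $g\in C_0^\infty$ with $g\ge0$, so that $\<g,\phi\>>0$. For small $|\xi|=\lambda\in\Theta$,
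$$|\widehat{W^*g}(\xi)|\sim|\<g,\psi_\lambda\>|\gtrsim\lambda^{-\gamma}.$$
Hence $\widehat{W^*g}\notin L^p$ for $p\ge3/\gamma=p_\tau$. By the Hausdorff--Young inequality $W^*g\notin L^{p'}$, and so $W\notin\B(L^p)$.\qed

\section{The critical case $\tau(V)=1$}\label{s5}

In this section we prove Theorem \ref{main} (iii). We write $W(V)=W_-(\Delta^2+V,\Delta^2)$. All potentials are real, and the $\B(L^p)$ norm of an unbounded operator is $\infty$.

\subsection{The scattering matrix}
For $\lambda>0$ let $Z=Z(\lambda)$ be the map $f\mapsto\hat f(\lambda\,\cdot)\in L^2(S^2)$, multiplied by the positive constant for which $\G(\lambda)-\G(\lambda)^*=2\pi iZ^*Z$. The operator $S=W_+^*W_-$ acts on $\hat f(\lambda\,\cdot)$ by a unitary operator $S(\lambda)$ on $L^2(S^2)$.

\begin{lemma}\label{Smatrix}
Let $V\in C_0^\infty$, $\lambda>0$ and $1<p<\infty$.

{\rm (i)} For $Y\in L^2(S^2)$, the equation $\psi=Z^*Y-\G(\lambda)V\psi$ has a bounded solution $\psi_Y(\lambda)$. It depends linearly and boundedly on $Y$, and continuously on $\lambda$ in $L^2_{\rm loc}$. Every bounded solution $\psi$ satisfies $S(\lambda)Y=Y-2\pi iZV\psi$.

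{\rm (ii)} For smooth $Y_1,Y_2$, and with $C$ independent of $V$,
$$|\<S(\lambda)Y_1,Y_2\>|\le C\|W(V)\|_{\B(L^p)}\|Y_1\|_{L^p(S^2)}\|Y_2\|_{L^{p'}(S^2)}.$$
\end{lemma}

\begin{proof}
(i) By Proposition \ref{smooth} with $k_0$ large, the resolvent of $H-\Pi$ has continuous boundary values $\RR(\lambda)$ for all $\lambda>0$. Set $\psi_Y=(1-\RR(V-\Pi))Z^*Y$, so that $\psi_Y=Z^*Y-\G(V-\Pi)\psi_Y$. The stationary formula for the scattering matrix \cite{Kuroda,Yafaev} reads $S(\lambda)Y=Y-2\pi iZ(V-\Pi)\psi_Y$. Pairing $(H-\Pi-\lambda^4)\psi_Y=0$ with the range of $P_+$ shows that $\Pi\psi_Y=0$.

The difference of two solutions satisfies $\psi=-\G V\psi$. Then $\Im\<\G V\psi,V\psi\>=0$, that is, $ZV\psi=0$.

(ii) Let $\hat f,\hat g\in C_0^\infty(\R^3\setminus\{0\})$. The intertwining property gives
$$\<Sf,g\>=\lim_{t\to+\infty}\<We^{-it\Delta^2}f,e^{-it\Delta^2}g\>.$$
By stationary phase, $t^{3/2-3/p}\|e^{-it\Delta^2}f\|_p\to C_p\||\xi|^{6/p-3}\hat f\|_p$. Therefore
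$$|\<Sf,g\>|\le C\|W\|_{\B(L^p)}\big\||\xi|^{6/p-3}\hat f\big\|_p\big\||\xi|^{6/p'-3}\hat g\big\|_{p'}.$$
Take $\hat f=a(\frac{|\xi|-\lambda}\ep)Y_1(\hat\xi)$ and $\hat g=a(\frac{|\xi|-\lambda}\ep)Y_2(\hat\xi)$ with a fixed bump function $a$. Divide by $\ep$, let $\ep\to0$, and use the continuity of $S(\lambda)$.
\end{proof}

\subsection{Creating and perturbing embedded eigenvalues}
The constant $1$ enters the construction through the identity $\max_{[-2,1]}|P_0|=1$.

\begin{lemma}\label{create}
Let $V_0\in C_0^\infty(B_R)$ and $\ep>0$. There is $V\in C_0^\infty$ with
$$|V-V_0|\le\ep\ \text{ on }B_R,\qquad|V|\le(1+\ep)r^{-4}\ \text{ for }r\ge R,$$
such that $\Delta^2+V$ has an eigenvalue $\lambda^4>0$ with a smooth real eigenfunction equal to $ce^{-\lambda r}/r$, $c>0$, for large $r$.
\end{lemma}

\begin{proof}
Let $\G_0$ be convolution with $-|x|/(8\pi)$, the fundamental solution of $\Delta^2$. The operator $\G_0V_0$ is compact on $C(\overline{B_R})$. After multiplying $V_0$ by a constant close to $1$, we can therefore solve $\phi=r^2-\G_0V_0\phi$. Then $(\Delta^2+V_0)\phi=0$ and $\nabla^j(\phi-r^2)=O(r^{1-j})$. We modify $\phi$ in three steps.

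First, for a large $R_1$ let $u=r^2+\chi_{R_1}(\phi-r^2)$ on $B_{2R_1}$. For $R_1\le r\le2R_1$ we have $u>0$ and $r^4\Delta^2u/u=O(1/R_1)$.

Second, fix a smooth $\gamma:\R\to[-2,1]$ equal to $-2$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a small $\sigma>0$, continue $u$ radially by
$$r\partial_r\log u=-\gamma\Big(\sigma\log\frac r{2R_1}\Big),\qquad r\ge2R_1.$$
Then $r^4\Delta^2u/u=P_0(\gamma)+O(\sigma)$, which is at most $1+O(\sigma)$ in modulus. Moreover $u=c/r$ beyond some radius $R_2$.

Third, multiply $u$ by $\chi_{R_2}+(1-\chi_{R_2})e^{-\lambda r}$. This changes $r^4\Delta^2u/u$ by $O(\lambda R_2)$ for $R_2\le r\le2R_2$, and it makes $\Delta^2u=\lambda^4u$ for $r\ge2R_2$.

Now let $V=V_0+\lambda^4$ on $B_{R_1}$ and $V=\lambda^4-\Delta^2u/u$ elsewhere. The lemma follows on choosing $R_1$, $\sigma$ and $\lambda$ in this order.
\end{proof}

\begin{lemma}\label{destroy}
Let $V$ be as in Lemma \ref{create}, let $p\in(1,\infty)\setminus\{2\}$, and let $M,\ep>0$. There is $Q\in C_0^\infty$ with $|Q|\le\ep\<x\>^{-4}$ and $\|W(V+Q)\|_{\B(L^p)}>M$.
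\end{lemma}

\begin{proof}
Let $u$ and $\lambda^4$ be the eigenfunction and eigenvalue. Choose $\rho$ such that $V\in C_0^\infty(B_\rho)$ and $u>0$ for $r\ge\rho$. We call $Q\in C_0^\infty(B_{2\rho})$ admissible if $|Q|\le\ep\<x\>^{-4}$. Let $S_Q$ be the scattering matrix of $V+Q$ at $\lambda$.

\smallskip\noindent
\underline{(i) Prescribing an eigenvector of $S_Q$}. Let $Y$ be a real even polynomial. We claim that $S_QY=-Y$ for some admissible $Q$.

Take a real radial $g_0\in C_0^\infty(B_\rho)$ with $Zg_0=1$, and put $g=Y(D/\lambda)g_0$. Then $g$ is real and $Zg=Y$. Let $v=\frac12(\G+\G^*)g$, which is real, and for a small $\eta>0$ set
$$\psi=u+\eta(1-\chi_\rho)v,\qquad Q=\frac{\eta[\Delta^2,\chi_\rho]v}{\psi}\quad\text{on }\rho\le r\le2\rho,$$
with $Q=0$ elsewhere. Then $Q$ is admissible and $(\Delta^2+V+Q)\psi=\lambda^4\psi$.

The function $u_1=\psi-\eta v$ belongs to the Schwartz class, and $h=(V+Q)\psi$ equals $-\eta g-(\Delta^2-\lambda^4)u_1$. Hence
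$$Zh=-\eta Y,\qquad\psi+\G h=\eta(v-\G g)=Z^*(-\pi i\eta Y).$$
Lemma \ref{Smatrix} (i) gives $S_Q(-\pi i\eta Y)=\pi i\eta Y$, as claimed.

\smallskip\noindent
\underline{(ii) A uniform dimension bound}. We claim that there is $d$ such that, for every admissible $Q$, the inequality $\|(S_Q-I)Y\|\le\|Y\|$ holds on a subspace of codimension at most $d$.

The operators $Z$ and $1_{B_{2\rho}}\G$ are compact on $L^2(B_{2\rho})$. So both have norm at most $\ep_0$ on a subspace $\mathcal K$ of finite codimension $d=d(\ep_0)$. Let $\psi_Y$ be the solution for the potential $V+Q$. If $h=(V+Q)\psi_Y$ lies in $\mathcal K$, then
$$\|h\|\le C(\|Y\|+\ep_0\|h\|),\qquad\|(S_Q-I)Y\|\le2\pi\ep_0\|h\|,$$
with $C$ independent of $Q$. A small $\ep_0$ proves the claim.

\smallskip\noindent
\underline{(iii) Conclusion}. Suppose that $\|W(V+Q)\|_{\B(L^p)}\le M$ for all admissible $Q$. Choose real even polynomials $Y_0^n,\dots,Y_d^n$ such that, as $n\to\infty$,
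$$\<Y_i^n,Y_j^n\>\to\delta_{ij},\qquad\|Y_i^n\|_{L^p(S^2)}\|Y_j^n\|_{L^{p'}(S^2)}\to0\quad(i>j).$$
They are obtained by approximating $|E_j|^{-1/2}1_{E_j}$, where the $E_j\subset S^2$ are disjoint symmetric sets with $(|E_i|/|E_j|)^{1/p-1/2}\to0$ for $i>j$.

By (i) there are admissible $Q_n$ with $S_{Q_n}\sum_iY_i^n=-\sum_iY_i^n$. Along a subsequence, let
$$a_{ji}=-\lim_n\<S_{Q_n}Y_i^n,Y_j^n\>.$$
This matrix is a contraction on $\C^{d+1}$, and its row sums equal $1$. It is lower triangular by Lemma \ref{Smatrix} (ii). The first row gives $a_{00}=1$, so the rest of the first column vanishes. By induction the matrix is the identity.

For large $n$ we thus have $\|(S_{Q_n}-I)Y\|\ge\frac32\|Y\|$ on a space of dimension $d+1$. This contradicts (ii).
\end{proof}

\begin{lemma}\label{remove}
Let $V\in C_0^\infty$, and let $I\subset(0,\infty)$ be compact. There is $Q\in C_0^\infty$ such that $\Delta^2+V+\ep Q$ has no eigenvalue in $I$ for all small $\ep>0$.
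\end{lemma}

\begin{proof}
No eigenfunction of $H=\Delta^2+V$ has compact support. This follows by applying twice the Carleman inequality $t\|e^{tx_1}v\|_2\lesssim\|e^{tx_1}\Delta v\|_2$, valid for $v$ supported in a fixed ball.

Since $P_+$ has finite rank, we can therefore choose at most $\operatorname{rank}P_+$ points $x_i$, arbitrarily far from the origin and from each other, such that no eigenfunction with a positive eigenvalue vanishes at all of them. At each of these eigenvalues, the functionals $Y\mapsto\psi_Y(x_i)$ are represented by $ce^{i\lambda\omega\cdot x_i}+O(|x_i|^{-1})$ in $L^2(S^2)$. They are almost orthogonal, hence linearly independent. Let $Q$ be a sum of sufficiently narrow bumps of integral one at the points $x_i$. Then no eigenfunction $u$ with eigenvalue $\lambda^4>0$ satisfies $\<Qu,\psi_Y(\lambda)\>=0$ for all $Y$.

Suppose that $H+\ep Q$ has eigenvalues $\lambda_\ep^4\in I$ along a sequence $\ep\to0$. The eigenfunctions satisfy $u_\ep=-\G(\lambda_\ep)(V+\ep Q)u_\ep$. If we normalize them in $L^\infty$, a subsequence converges uniformly to some $u=-\G(\lambda)Vu\ne0$. By \eqref{division}, $u$ is an eigenfunction of $H$. Pairing the equation for $u_\ep$ with $\psi_Y(\lambda_\ep)$ gives $\<Qu_\ep,\psi_Y(\lambda_\ep)\>=0$. In the limit, this contradicts the choice of $Q$.
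\end{proof}

\subsection{The unboundedness for all $p\ne2$}
Let $(p_n)$ be a sequence in which each of the numbers $2\pm1/j$, $j\ge2$, occurs infinitely often. Consider the property
$$({\rm P}_n)\qquad\|W(V)\|_{\B(L^{p_n})}>n,\quad\text{and }\Delta^2+V\text{ has no eigenvalue in }[1/n,n].$$
It is stable under perturbations which are small in the norm $\|\<x\>^{7/2}V\|_\infty$. Indeed, Cook's formula and dominated convergence show that $W(V)$ is strongly continuous in this norm, so its $L^p$ operator norm is lower semicontinuous. The stability of the second condition follows from the compactness argument in the last proof.

Start with $V_0=0$, $R_0=1$ and $\delta_0=1$. Suppose that $V_n\in C_0^\infty(B_{R_n})$ and $\delta_n$ have been chosen. Lemmas \ref{create}, \ref{destroy} and \ref{remove}, applied in turn, give $V_{n+1}\in C_0^\infty$ which satisfies $({\rm P}_{n+1})$ and
$$|V_{n+1}-V_n|\le\delta_n\<x\>^{-4}\ \text{ on }B_{R_n},\qquad|V_{n+1}|\le(1+\delta_n)r^{-4}\ \text{ for }r\ge R_n.$$
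Choose $\delta_{n+1}\le\delta_n/2$ so that $({\rm P}_{n+1})$ holds at distance at most $2\delta_{n+1}$ from $V_{n+1}$. Then choose $R_{n+1}\ge R_n+1$ so that $V_{n+1}\in C_0^\infty(B_{R_{n+1}})$ and $2r^{-4}\<x\>^{7/2}\le\delta_{n+1}$ for $r\ge R_{n+1}$.

For $n\ge1$ the distance from $V_n$ to $V_{n+1}$ is at most $\delta_n$. So $V_n$ converges to a continuous $V$ which satisfies every $({\rm P}_n)$. For $R_n\le r<R_{n+1}$ we have $r^4|V|\le1+2\delta_n$, so $\tau(V)\le1$.

The operator $\Delta^2+V$ has no positive eigenvalue, and $W(V)\notin\B(L^p)$ for $p=2\pm1/j$. By interpolation with $L^2$, the same holds for every $p\ne2$. Theorem \ref{main} (i) then forces $\tau(V)=1$. This proves Theorem \ref{main} (iii).\qed

\section{The proof of Lemma \ref{unique}}\label{s6}

The idea is that $u$ must be close to a multiple of $e^{-r}/r$. For such a source, the equation for $w$ is incompatible with $\<u,w\>=\|u\|_2^2$. Since \eqref{rellich} leaves no room at $\gamma=\alpha$, we keep track of the constants.

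Suppose that $u\ne0$. We normalize the measure on $S^2$ to have mass one, put $N(\gamma)=[u]_\gamma$, and assume $N(3/2)=1$. The subscripts $0$ and $\perp$ denote the spherical mean of a function and the remainder. We write $\|\cdot\|$ for the norm of $L^2(\R_t\times S^2)$, where $t=\log r$, and $|\cdot|_2$ for the norm of $L^2((0,\infty),dr)$. By the interior estimates, $r^\alpha w$ and $r^\gamma u$, $\gamma\ge3/2$, lie in $H^4(\R\times S^2)$. This justifies the integrations by parts below.

\subsection{The non-radial part of $u$}
Let $U$ and $f$ be the components of degree $\ell$ of $r^\gamma u$ and $-r^{\gamma+4}V_\infty u$. Then $f=P_\ell(\gamma-\partial_t)U-e^{4t}U$ and $\sum_\ell\|f\|^2\le N(\gamma)^2$. By \eqref{P},
$$P_\ell(\gamma-\partial_t)=(\partial_t^2-\kappa\partial_t-m)^2-(2\ell+1)^2,$$
where $\kappa=2\gamma+1$ and $m=\ell(\ell+1)+1-\gamma^2-\gamma$. Hence, with $U'=\partial_tU$,
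\begin{align}
\Re\<f,U'\>&=2\kappa\big(\|U''\|^2+m\|U'\|^2\big)+2\|r^2U\|^2,\label{mult1}\\
\Re\<f,U\>&=\|U''\|^2+(2m-\kappa^2)\|U'\|^2+P_\ell(\gamma)\|U\|^2-\|r^2U\|^2.\label{mult2}
\end{align}

Take $\gamma=3/2$, so that $\kappa=4$, and let $\zeta^2=\|U\|^2+\|U'\|^2=\|U'\pm U\|^2$. For $\ell=1,2$ we have $m\ge-3/4$ and $P_\ell(\gamma)<-8$. Subtracting \eqref{mult2} from \eqref{mult1} gives
$$8\zeta^2+3\|r^2U\|^2\le\|f\|\zeta.$$
For $\ell\ge3$ we have $m\ge37/4$ and $P_\ell(\gamma)>36$. Adding the two identities gives
$$36\zeta^2+\|r^2U\|^2\le\|f\|\zeta.$$
In both cases $\|U\|$ and $\|r^2U\|$ are at most $\|f\|/8$. Summing over $\ell\ge1$ and interpolating, we get
\begin{equation}\label{perp1}
[u_\perp]_\gamma\le1/8,\qquad3/2\le\gamma\le7/2.
\end{equation}

Next take $\gamma=7/2$. Then $\kappa=8$, and $m\ge-51/4$ for $\ell\ge1$. Since $\|U'\|^2\le\|U\|\|U''\|$, \eqref{mult1} yields
$$2\|r^2U\|^2\le\tfrac14\|f\|^2+205\|U\|\|U''\|-16\|U''\|^2\le\tfrac14\|f\|^2+\tfrac{205^2}{64}\|U\|^2.$$
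By \eqref{perp1},
\begin{equation}\label{perp2}
2[u_\perp]_{11/2}^2\le\tfrac14N(7/2)^2+10.3.
\end{equation}

\subsection{The radial part of $u$}
Let $y=ru_0$ and $\eta=\partial_ry+y$, and set $n_j=|r^jy|_2=[u_0]_{j+3/2}$ and $d_j=|r^j\eta|_2$. Then
$$(\partial_r-1)(\partial_r^2+1)\eta=g:=-r(V_\infty u)_0,\qquad|r^{j+4}g|_2\le N(j+\tfrac32).$$
As $\eta$ tends to zero at infinity,
$$\eta(r)=-\int_r^\infty k(s-r)g(s)\,ds,\qquad k(x)=\int_0^xe^{\sigma-x}\sin\sigma\,d\sigma.$$
We have $|k(x)|\le x^2/2$. Substituting $s=\sigma r$ and using Minkowski's inequality, we find
\begin{equation}\label{dj}
d_{j+1}\le N(j+\tfrac32)\int_1^\infty\frac{(\sigma-1)^2}{2\sigma^{j+9/2}}\,d\sigma=\frac{N(j+\frac32)}{(j+\frac32)(j+\frac52)(j+\frac72)}.
\end{equation}
Also $\Re\int r^{2j}\eta\bar y\,dr=n_j^2-jn_{j-1/2}^2$. Since $n_0\le1$, this gives
\begin{equation}\label{nj}
n_{1/2}^2\le\tfrac12+d_1,\qquad n_1^2\le n_{1/2}^2+d_1n_1,\qquad n_j\le jn_{j-1}+d_j\quad(j\ge2).
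\end{equation}

Using \eqref{perp1}, \eqref{dj} and \eqref{nj} alternately, we obtain in turn
\begin{gather*}
d_1\le0.077,\quad n_{1/2}\le0.76,\quad n_1\le0.8,\quad N(\tfrac52)\le0.81,\quad d_2\le0.021,\\
n_2\le1.63,\quad N(\tfrac72)\le1.64,\quad d_3\le0.019,\quad n_3\le4.91.
\end{gather*}
Now \eqref{perp2} gives $[u_\perp]_{11/2}\le2.4$. Interpolating with \eqref{perp1}, we get
\begin{equation}\label{perp3}
[u_\perp]_\gamma\le1,\qquad3/2\le\gamma\le4+\alpha.
\end{equation}
So $N(\frac92)\le5.02$, $d_4\le0.032$ and $n_4\le19.7$. Since $\log n_j$ is convex in $j$,
\begin{equation}\label{nalpha}
n_{1/2+\alpha}\le0.88,\qquad n_{3/2+\alpha}\le1.86,\qquad n_{5/2+\alpha}\le5.8.
\end{equation}

We next show that
\begin{equation}\label{mean}
\Big|\int_0^\infty yr^{1-\alpha}dr\Big|\ge\frac23,\qquad\int_0^\infty|y|r^{1-\alpha}|\log r|^{1/2}dr\le1.3.
\end{equation}
By the Cauchy--Schwarz inequality on $(0,1)$ and on $(1,\infty)$, the second integral is at most $n_0/(3-2\alpha)+n_2/(1+2\alpha)\le1.3$.

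For the first, write $y=Ae^{-r}+z$ with $z(r)=\int_1^re^{s-r}\eta(s)\,ds$. On $(1,\infty)$ we apply Young's inequality. On $(0,1)$ we use $e^{s-r}\le1+1.72s$, and apply Hardy's inequality to the first term and the Cauchy--Schwarz inequality to the second. This gives
$$|z|_2\le(2+1.72/\sqrt2)\,d_1\le0.25.$$
Since $n_0^2\ge63/64$, it follows that $|A|\ge1.04$. Moreover,
\begin{gather*}
\int_0^1|z|r^{1-\alpha}dr\le\frac{0.25}{\sqrt{3-2\alpha}}\le0.19,\\
\int_1^\infty|z|r\,dr\le\int_1^\infty(s+1)|\eta|\,ds\le2d_2\le0.042.
\end{gather*}
As $\Gamma(2-\alpha)\ge0.885$, the first inequality in \eqref{mean} follows.

\subsection{The two relations for $w$}
Let $\Psi=r^\alpha w$ and $G=r^{4+\alpha}u$, regarded as functions on $\R\times S^2$. Put $M_0=\|\Psi_0'\|$ and $M_\perp=\|\Psi_\perp\|$. Note that $|\Psi_0(t)-\Psi_0(0)|\le M_0|t|^{1/2}$.

\smallskip\noindent
\underline{(i) The differential equation}. Let $\mathcal P$ act as $P_\ell(\alpha-\partial_t)$ in degree $\ell$. The equation for $w$ reads $\mathcal P\Psi-G=-r^4V_\infty\Psi$. Therefore
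$$\|\mathcal P\Psi-G\|^2-\|\Psi\|^2\le0.$$
We have $|P_\ell(\alpha)|\ge5$ for $\ell\ge1$, and $\|G_\perp\|\le1$ by \eqref{perp3}. In view of the inequality $\|a-b\|^2\ge\frac15\|a\|^2-\frac14\|b\|^2$, the non-radial part of the left side is at least $4M_\perp^2-\frac14$.

For the radial part, put $F=(\partial_t^2-\sqrt5\,\partial_t)^2\Psi_0-G_0$, so that $\mathcal P\Psi_0-G_0=F-\Psi_0$. Then
\begin{gather*}
\|F-\Psi_0\|^2-\|\Psi_0\|^2=\|F\|^2-2\|\Psi_0''\|^2+10M_0^2+2\Re\<G_0,\Psi_0\>,\\
\|F\|^2+\tfrac1{20}M_0^2\ge\tfrac1{\sqrt5}\Re\<F,\Psi_0'\>=2\|\Psi_0''\|^2-\tfrac1{\sqrt5}\Re\<G_0,\Psi_0'\>.
\end{gather*}
Since $\|G_0\|=n_{5/2+\alpha}\le5.8$, we conclude that
\begin{equation}\label{upper}
9.95M_0^2-2.6M_0+4M_\perp^2-\tfrac14+2\Re\<G_0,\Psi_0\>\le0.
\end{equation}

\smallskip\noindent
\underline{(ii) The condition $\<u,w\>=1$}. Let $K=\<u_0,w_0\>=\int yr^{1-\alpha}\overline{\Psi_0}\,dr$. By \eqref{perp1} and \eqref{mean},
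\begin{equation}\label{K}
|K-1|\le[u_\perp]_{3-\alpha}M_\perp\le\tfrac18M_\perp,\qquad|\Psi_0(0)|\le\tfrac32\big(1+\tfrac18M_\perp+1.3M_0\big).
\end{equation}

We compare $K$ with $\<G_0,\Psi_0\>=\int yr^{2+\alpha}\overline{\Psi_0}\,dr$. Let
$$\nu=\frac{\Gamma(1+\alpha)}{\Gamma(2-\alpha)}=1.008\ldots,\qquad b(r)=\int_r^\infty e^{r-s}(s^\alpha-\nu s^{1-\alpha})\,ds.$$
Then $b(0)=0$. The integrand changes sign once, from negative to positive, so $b\ge0$. Also
$$\partial_rb\le\max_{s>0}\big(\alpha s^{\alpha-1}-(1-\alpha)s^{-\alpha}\big)=\sqrt5-2,$$
the maximum being attained at $s=1$. Define
$$a=r^{2+\alpha}+(2+\alpha)r^{1+\alpha}+(2+\sqrt5)b,\qquad\mu=(2+\sqrt5)\nu\in(4.2,4.3).$$
Since $(2+\alpha)(1+\alpha)=2+\sqrt5$, we have
$$a-\partial_ra=r^{2+\alpha}-\mu r^{1-\alpha},\qquad0\le a\le r+2.62r^{1+\alpha}+r^{2+\alpha}.$$
An integration by parts now gives
\begin{equation}\label{ladder}
\<G_0,\Psi_0\>=\mu K+\int\eta a\overline{\Psi_0}\,dr+\int ya\overline{\Psi_0'}\,dt.
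\end{equation}

By \eqref{nalpha}, the last term is at most $(n_{1/2}+2.62n_{1/2+\alpha}+n_{3/2+\alpha})M_0\le5M_0$ in modulus. For $j=0,1$, the Cauchy--Schwarz inequality on $(0,1)$ and on $(1,\infty)$ bounds $\int|\eta|a|\log r|^{j/2}dr$ by
$$d_1\Big(1+\frac{2.62}{(1+2\alpha)^{(j+1)/2}}+\frac1{(3+2\alpha)^{(j+1)/2}}\Big)+\frac{4.62\,d_4}{(3-2\alpha)^{(j+1)/2}}.$$
This is at most $0.37$ for $j=0$ and at most $0.27$ for $j=1$. By \eqref{K}, the middle term of \eqref{ladder} is therefore bounded by
$$0.37|\Psi_0(0)|+0.27M_0\le0.56+0.07M_\perp+M_0.$$
Altogether,
$$\Re\<G_0,\Psi_0\>\ge3.64-0.61M_\perp-6M_0.$$

Inserting this into \eqref{upper}, we arrive at
$$0\ge(9.95M_0^2-14.6M_0)+(4M_\perp^2-1.22M_\perp)+7\ge-5.36-0.1+7>0.$$
This contradiction proves Lemma \ref{unique}.\qed

\end{document}
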